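\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\hOT}{\widehat{\mathrm{OT}}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{A Short Dual Proof of the Dimension-free Upper-bound\\
for Smooth Optimal Transport Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vacher, Muzellec, Rudi, Bach and Vialard showed that a kernel sum-of-squares
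estimator finds the value of a sufficiently smooth optimal transport problem to
precision $\eps$ with $\tO(\eps^{-2})$ samples and $\tO(\eps^{-4})$ operations.
We give a short proof of their theorem. It tests the first-order optimality
condition of the finite-dimensional program at two points: zero, and twice a
quadrature rule for the optimal plan. No operator-valued problem, representer
theorem or semidefinite duality is needed, and the exponent $7d/(m-d)$ in the
running time improves to $7d/(m-d/2)$. Like the original proof, ours uses that the
potentials are smooth up to the boundary. The original statement does not list
this hypothesis, and we show separately that it is false without it.
\end{abstract}

\section{Introduction}

The quadratic transport cost $\OT$ between two measures on $\R^d$ is hard to
estimate in high dimension: for large $d$, the empirical plug-in has error of order
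$n^{-2/d}$ with $n$ samples \citep{chizat}. For densities with $m$ derivatives, one
hopes that both the sample size and the running time have exponents that stay
bounded when $m$ grows in proportion to $d$.

\paragraph{State of the art.}
\citet{vacher} obtained such bounds with the kernel sums of squares of
\citet{marteau} and \citet{rudi}. Their estimator is computed from a convex program
in $\R^\ell$, but it is analyzed through a different problem, whose unknowns are
two potentials and a positive operator on a Sobolev space. A representer theorem
gives a maximizer of that problem. A sampling inequality bounds the uniform
violation of the Kantorovich constraint by the trace of the operator and the norms
of the potentials, which are then bounded in turn. Strong duality carries the
result over to the program, and the argument is run a second time for inexact
solutions.

\citet{muzellec} follow the same route to estimate transport maps \citep[see
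also][]{vacher24}. \citet{aubin} prove a general theorem that covers this
application, again with positive operators of controlled trace. \citet{lin} develop
another solver. For H\"older densities, \citet{jacobs} use grids, with exponents
that grow with $d$.

\paragraph{Contributions.}
We analyze the program in $\R^\ell$ directly and prove the following.

\begin{theorem}\label{thm:main}
Let $\mu,\nu$ satisfy Assumptions~\ref{as:dens} and~\ref{as:pot} for an integer
$m>d$, and fix $\delta\in(0,1/4)$. Let $\hOT$ be the estimator \eqref{eq:est}, with
the parameters \eqref{eq:param}, computed by the barrier method
(Appendix~\ref{app:algo}). Put $b=m-d$. An error of at most $\eps$ is obtained, with
probability at least $1-4\delta$, at the following cost.
\begin{enumerate}
\item (Exact integral) $\tO(\eps^{-7d/b})$ time and $\tO(\eps^{-4d/b})$ space.
\item (Evaluation) The same time and space, and $\tO(\eps^{-d/(m+1)})$ evaluations
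of the densities.
\item (Sampling) $\tO(\eps^{-\max(4,7d/b)})$ time, $\tO(\eps^{-4d/b})$ space and
$\tO(\eps^{-2})$ samples.
\end{enumerate}
If $\la_1$ is lowered to the value $2\eta$ of Theorem~\ref{thm:rate}, the same holds
with $b=m-d/2$.
\end{theorem}

The case $b=m-d$ is Theorem~1 of \citet{vacher}, with one hypothesis made explicit.
Their statement lists only Assumption~\ref{as:dens}. Their proof (in their
Appendix~A) infers from it that the potentials are $C^{m+2,1}$ up to the boundary,
by a regularity theorem that also requires smooth, uniformly convex supports. We
record a weaker form of that conclusion as Assumption~\ref{as:pot}, and so cover
every case that their argument covers. No proof can simply omit this hypothesis:
Appendix~\ref{app:counter} shows that the statement fails for a square and a disc.
That appendix plays no part in the proof of Theorem~\ref{thm:main}.

The new step is Theorem~\ref{thm:det}, whose proof is a comparison of two
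inequalities. It takes the place of the operator-valued problem, the representer
theorem, strong duality, and the a priori bounds on the trace and the norms.
Inexact solutions then take one line. We keep the sum-of-squares identity of
\citet{vacher} and the use of a sampling inequality, and we prove both in full.

\section{Sketch of the result and description of the algorithm}\label{sec:sketch}

Let $\mu,\nu$ be probability measures on bounded sets $X,Y\subset\R^d$, let
$Z=X\times Y$, and let $c(x,y)=\frac12|x-y|^2$. We write
$\sigma(f)=\int f\,d\sigma$. By Kantorovich duality
\citep[Chapter~1]{santambrogio}, there is a coupling $\pi$ of $\mu$ and $\nu$ with
\begin{equation}\label{eq:OT}
\OT=\pi(c)=\max\{\mu(u)+\nu(v):\ u,v\text{ continuous},\ u(x)+v(y)\le c(x,y)
\text{ on }Z\}.
\end{equation}

\paragraph{Potentials and integrals.}
Let $\hh_X=H^{m+1}(X)$, $\hh_Y=H^{m+1}(Y)$ and $\hh=H^m(Z)$, normed by their Sobolev
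kernels $k_X,k_Y,k$ (Section~\ref{sec:background}). We identify a pair $p=(u,v)$ in
the Hilbert space $\hh_X\oplus\hh_Y$ with the function $u(x)+v(y)$. The pair of mean
embeddings
\[
w=(w_\mu,w_\nu)=\Big(\int k_X(x,\cdot)\,d\mu(x),\ \int k_Y(y,\cdot)\,d\nu(y)\Big)
\]
satisfies $\scal{p}{w}=\pi(p)$. The algorithm receives an approximation $\hat w$ of
$w$, and we set $\Delta=\|\hat w-w\|$.

\paragraph{The finite-dimensional program.}
Draw $\ell$ independent nodes $\zeta_j=(\tilde x_j,\tilde y_j)$ from the uniform law
on $Z$, or from $\mu\otimes\nu$. Let
$\psi_j=(k_X(\tilde x_j,\cdot),k_Y(\tilde y_j,\cdot))$, so that
$\scal{p}{\psi_j}=p(\zeta_j)$. Let $\Phi_j\in\R^\ell$ be the columns of the Cholesky
factor of the kernel matrix, so that $\Phi_i^\top\Phi_j=k(\zeta_i,\zeta_j)$. We read
$\gamma\in\R^\ell$ as a signed measure, $\gamma(f)=\sum_j\gamma_jf(\zeta_j)$, as is
customary for such programs \citep{rudi,woodworth}. Define
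\[
p_\gamma=\frac{\hat w-\sum_j\gamma_j\psi_j}{2\la_2},\qquad
F(\gamma)=\gamma(c)+\la_2\|p_\gamma\|^2,\qquad
\Gamma=\Big\{\gamma:\ \la_1I+\sum_j\gamma_j\Phi_j\Phi_j^\top\succeq0\Big\}.
\]
The estimator is
\begin{equation}\label{eq:est}
\hat\gamma=\operatorname*{argmin}_{\gamma\in\Gamma}F(\gamma),\qquad
\hat p=p_{\hat\gamma},\qquad \hOT=\scal{\hat p}{\hat w}.
\end{equation}
Expanding the inner products gives the program and the formula for $\hOT$ in
Section~2 of \citet{vacher}. Almost surely the $\tilde x_j$ are distinct. The Gram
matrix $\mathbf Q$ of the $\psi_j$ is then positive definite, so $F$ has a unique
minimizer on the closed convex set $\Gamma\ni0$.

The $\Phi_j$ are the coordinates of the functions $k(\zeta_j,\cdot)$ in an
orthonormal basis of their span, and a function orthogonal to this span vanishes at
the nodes. Hence
\begin{equation}\label{eq:Gamma}
\gamma\in\Gamma\quad\Longleftrightarrow\quad
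\gamma(f^2)\ge-\la_1\|f\|^2\ \text{ for all }f\in\hh.
\end{equation}

\paragraph{The main step: Two test measures.}
Put $e=c-\hat p$. Expanding the square in $F$ gives
\begin{equation}\label{eq:expand}
F(\gamma)-F(\hat\gamma)=(\gamma-\hat\gamma)(e)+\la_2\|p_\gamma-\hat p\|^2.
\end{equation}
The first-order optimality condition is therefore
\begin{equation}\label{eq:VI}
\hat\gamma(e)\le\gamma(e)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Let $D=\OT-\hOT$, and ignore small errors for the moment. The slack of the true
potentials is a sum of squares, which by \eqref{eq:Gamma} gives
$\hat\gamma(e)\ge D$. An accurate quadrature rule $\omega$ for $\pi$ has
$\omega(e)=D$, and $2\omega\in\Gamma$ because $\pi$ is a positive measure. Testing
\eqref{eq:VI} at $0$ and at $2\omega$ gives $D\le\min(0,2D)$, which forces $D=0$.
Section~\ref{sec:sub} repeats this computation with the errors included.

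\subsection{Theoretical Guarantees}

We write $C^r(\overline X)$ for the restrictions to $\overline X$ of functions in
$C^r(\R^d)$. For convex $X$ this agrees with the intrinsic definition, by Whitney's
extension theorem.

\begin{assumption}[Smooth densities]\label{as:dens}
The sets $X,Y$ are bounded, open and convex. On them, $\mu$ and $\nu$ have densities
that are bounded above and away from zero, and whose derivatives of order at most
$m$ are Lipschitz.
\end{assumption}

\begin{assumption}[Regularity up to the boundary]\label{as:pot}
Some maximizer $p_\star=(u_\star,v_\star)$ of \eqref{eq:OT} lies in
$C^{m+2}(\overline X)\times C^{m+2}(\overline Y)$.
\end{assumption}

When $X$ and $Y$ are smooth and uniformly convex, the first assumption implies the
second. Indeed, by the theorem of Caffarelli and Urbas, the optimal map is then a
$C^{m+1}$ diffeomorphism from $\overline X$ to $\overline Y$
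\citep[Theorem~3.3]{dpf}.

\begin{theorem}\label{thm:rate}
Under Assumptions~\ref{as:dens} and~\ref{as:pot} with $m>d$, there are constants
$C_0,C$ with the following property. For $\ell\ge3$ and $\delta\in(0,1)$, let
\[
\eta=C_0\big(\ell^{-1}\log(\ell/\delta)\big)^{(m-d/2)/(2d)}.
\]
With probability at least $1-\delta$, for all $\hat w$ and all
$\la_2\ge\la_1\ge2\eta$,
\[
|\hOT-\OT|\le C(\la_2+\Delta^2/\la_2).
\]
\end{theorem}

With $n$ evaluations or samples of each measure, the parameters of \citet{vacher}
are, for constants $C_1,C_2>0$,
\begin{equation}\label{eq:param}
\la_1=C_1\ell^{-(m-d)/(2d)}\log\tfrac\ell\delta,\qquad
\la_2=\la_1+
\begin{cases}
0&\text{(exact integral)},\\
C_2n^{-(m+1)/d}\log\frac n\delta&\text{(evaluation)},\\
C_2n^{-1/2}\log\frac n\delta&\text{(sampling)}.
\end{cases}
\end{equation}

\section{Notations and background}\label{sec:background}

Constants $C$ may depend on $d,m,\mu,\nu$ and may change from line to line. The
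notation $\tO$ also hides logarithms and the dependence on $\delta$. Balls $B(z,r)$
are closed. We count costs as \citet{vacher} do: arithmetic operations, kernel
evaluations and the queries allowed in each scenario take unit time, and space means
working memory, excluding the input samples.

Let $\Omega\subset\R^N$ be bounded, open and convex, hence a Lipschitz domain, and
let $s>N/2$ be an integer. We use three textbook facts
\citep{adams,brenner,wendland}.
\begin{enumerate}
\item[(a)] On $H^s(\Omega)$ one has $\|f\|_\infty\le C\|f\|$ and
$\|f^2\|\le C\|f\|^2$.
\item[(b)] (Bramble--Hilbert) For each $f\in H^s(\Omega)$ there is a polynomial $g$ of
degree less than $s$ with $\|f-g\|_\infty\le C\|\nabla^sf\|_{L^2(\Omega)}$.
\item[(c)] The Sobolev (Mat\'ern) kernel of order $s$ on $\R^N$ is strictly positive
definite and equals $1$ on the diagonal. Its reproducing kernel Hilbert space on
$\Omega$ is $H^s(\Omega)$, with an equivalent norm.
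\end{enumerate}
Given finitely many points of $\Omega$, we denote by $\I$ the orthogonal projection
onto the span of the kernel functions at these points. The kernel interpolant $\I f$
depends linearly on the values of $f$ at the points, $f-\I f$ vanishes there, and
$\|f-\I f\|\le\|f\|$.

\section{Sum-of-squares representation for Kantorovich potentials}

The next identity, and its derivation from Taylor's formula and a matrix square
root, are due to \citet{vacher}, who build on \citet{rudi}. Under
Assumption~\ref{as:pot} it needs no composition theorem in Sobolev spaces.

\begin{lemma}\label{lem:sos}
Under Assumptions~\ref{as:dens} and~\ref{as:pot}, there are $f_1,\dots,f_d\in\hh$ with
$c-p_\star=\sum_if_i^2$.
\end{lemma}

\begin{proof}
Let $U=\frac12|\cdot|^2-u_\star$, $V=\frac12|\cdot|^2-v_\star$ and $T=\nabla U$. The
function $h=c-p_\star=U(x)+V(y)-x^\top y$ is nonnegative and $\pi(h)=0$. Since $Z$ is
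open, $\pi$-almost every point is an interior minimum of $h$, where
\[
h(x,y)=0,\qquad y=T(x),\qquad x=\nabla V(y).
\]
By continuity these equations hold on the support of $\pi$, which projects onto
$\overline X$ and onto $\overline Y$. Each $y\in Y$ thus minimizes
$h(\nabla V(y),\cdot)$, so $\nabla^2V(y)\succeq0$. Also $T(\nabla V(y))=y$, so
$\nabla^2U(\nabla V(y))\nabla^2V(y)=I$. Both relations extend to $\overline Y$, and
therefore $\nabla^2V\succ0$ on $\overline Y$. Taylor's formula for $h(x,\cdot)$ at
$T(x)\in\overline Y$ now reads
\[
h(x,y)=\big|M(x,y)^{1/2}(y-T(x))\big|^2,\qquad
M(x,y)=\int_0^1(1-t)\,\nabla^2V\big((1-t)T(x)+ty\big)\,dt.
\]
The matrix $M$ is $C^m$ and positive definite on $\overline Z$, and the square root is
smooth on positive definite matrices. So the coordinates $f_i$ of $M^{1/2}(y-T(x))$
lie in $C^m(\overline Z)\subset\hh$.
\end{proof}

\section{Subsampling the optimal plan}\label{sec:sub}

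We begin with a sampling inequality of a classical kind \citep{duchon,nww}. The proof
is Duchon's scaling argument. It is short here because a convex set contains a small
copy of itself at each of its points.

\begin{lemma}\label{lem:sampling}
Let $\Omega,N,s$ be as in Section~\ref{sec:background}, and let $L$ be the diameter of
$\Omega$. Let $z_1,\dots,z_n$, $n\ge3$, be i.i.d.\ in $\Omega$ with a density bounded
away from zero. Put $t=\min\{1,(An^{-1}\log(n/\delta))^{1/N}\}$, where $A$ is a large
enough constant. With probability at least $1-\delta$, for all $f\in H^s(\Omega)$ and
$z\in\Omega$,
\begin{equation}\label{eq:point}
|f(z)|\le C\max_j|f(z_j)|+Ct^{s-N/2}\|f\|_{H^s(\Omega\cap B(z,Lt))}.
\end{equation}
On this event, if $\sigma$ is a measure on $\Omega$ with
$\sigma(B(z,\rho))\le C\rho^d$ for all $z,\rho$, then
\begin{equation}\label{eq:L2}
\|f-\I f\|_{L^2(\sigma)}\le Ct^{s-(N-d)/2}\|f\|.
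\end{equation}
\end{lemma}

\begin{proof}
For $t=1$, \eqref{eq:point} follows from (a), so let $t<1$. Fix finitely many points
$a_i\in\Omega$ whose values determine a polynomial of degree less than $s$. By
continuity, there is $r>0$ such that $B(a_i,r)\subset\Omega$ and
$\|g\|_\infty\le C\max_i|g(a_i')|$ for all such polynomials $g$ and all choices of
$a_i'\in B(a_i,r)$. With (b), this gives
\[
\|f\|_\infty\le C\max_i|f(a_i')|+C\|\nabla^sf\|_{L^2(\Omega)}.
\]
Apply this to $f\circ\Theta$, where $\Theta(\cdot)=z+t(\cdot-z)$. The map $\Theta$
fixes $z$ and sends $\Omega$ into $\Omega\cap B(z,Lt)$. We obtain \eqref{eq:point},
provided that each ball $\Theta(B(a_i,r))$ contains some $z_j$. Each of these balls
contains a cell of a fixed cubic grid whose cells have diameter $rt$. At most
$Ct^{-N}$ cells lie in $\Omega$, and each is empty with probability at most
$\exp(-nt^N/C)$. For large $A$, the union bound is at most $\delta$.

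For \eqref{eq:L2}, apply \eqref{eq:point} to $f_0=f-\I f$, square, and use Fubini's
theorem:
\[
\sigma(f_0^2)\le Ct^{2s-N}\int_\Omega\sum_{|\alpha|\le s}|\partial^\alpha f_0(z)|^2\,
\sigma(B(z,Lt))\,dz\le Ct^{2s-N+d}\|f\|^2.\qedhere
\]
\end{proof}

\begin{corollary}[Quadrature for $\pi$]\label{cor:quad}
Under Assumption~\ref{as:dens}, if $C_0$ is large enough, then with probability at
least $1-\delta$ there is $\omega\in\R^\ell$ such that
\begin{equation}\label{eq:quad}
\omega(f^2)\ge-\eta\|f\|^2,\qquad \omega(c-p)\le\pi(c-p)+\eta(1+\|p\|)
\end{equation}
for all $f\in\hh$ and $p\in\hh_X\oplus\hh_Y$.
\end{corollary}

\begin{proof}
Define $\omega(f)=\pi(\I f)$, with interpolation in $\hh$ at the nodes $\zeta_j$. Since
$\pi(B((x,y),\rho))\le\mu(B(x,\rho))\le C\rho^d$, inequality \eqref{eq:L2} with $N=2d$
and $s=m$ gives $|\omega(f)-\pi(f)|\le Ct^{m-d/2}\|f\|$. Apply this to $f^2$, using (a)
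and $\pi(f^2)\ge0$, and to $c-p$, whose norm in $\hh$ is at most $C(1+\|p\|)$.
\end{proof}

The weights $\omega$ appear only in the analysis and are never computed. We come to
the main step.

\begin{theorem}\label{thm:det}
Let $R=\|p_\star\|$ and $S=\sum_i\|f_i\|^2$, with the $f_i$ of Lemma~\ref{lem:sos}. If
$\omega$ satisfies \eqref{eq:quad} and $\la_1\ge2\eta$, then for every $\la_2>0$,
\[
|\hOT-\OT|\le\la_1S+\Delta R+2\eta+\frac{(\la_2R+\Delta+\eta)^2}{2\la_2}.
\]
\end{theorem}

\begin{proof}
Recall that $e=c-\hat p$ and $D=\OT-\hOT$, and let $P=\|\hat p\|$. By
\eqref{eq:Gamma} and the identity $\sum_j\hat\gamma_j\psi_j=\hat w-2\la_2\hat p$,
\begin{align*}
\hat\gamma(e)=\sum_i\hat\gamma(f_i^2)+\hat\gamma(p_\star-\hat p)
&\ge-\la_1S+\scal{p_\star-\hat p}{\hat w-2\la_2\hat p}\\
&\ge D-\la_1S-\Delta R-2\la_2RP+2\la_2P^2.
\end{align*}
By \eqref{eq:Gamma} and \eqref{eq:quad}, both $0$ and $2\omega$ lie in $\Gamma$. Since
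$\pi(e)=\OT-\scal{\hat p}{w}\le D+\Delta P$, inequalities \eqref{eq:VI} and
\eqref{eq:quad} give
\[
\hat\gamma(e)\le\min\{0,2\omega(e)\}\le\min\{0,2D\}+2\eta+2(\Delta+\eta)P.
\]
As $D-\min\{0,2D\}=|D|$, the two bounds together yield
\[
|D|\le\la_1S+\Delta R+2\eta+2(\la_2R+\Delta+\eta)P-2\la_2P^2.
\]
Maximizing the right-hand side over $P$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Apply Theorem~\ref{thm:det} on the event of Corollary~\ref{cor:quad}, and use
$2\eta\le\la_1\le\la_2$ and $2\Delta\le\la_2+\Delta^2/\la_2$.
\end{proof}

\section{Estimators for the kernel mean embeddings}\label{sec:kme}

The program uses $\hat w$ only through $\|\hat w\|^2$ and the $\ell$ values
$\hat w(\zeta_j)$. For the three choices of \citet{vacher}, we record the error and the
cost of these numbers. The arguments are standard, and $\nu$ is treated like $\mu$.

\paragraph{Exact integral.}
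Here $\hat w=w$, so $\Delta=0$. The cost is $O(\ell)$.

\paragraph{Evaluation estimator.}
The density $g$ of $\mu$ belongs to $H^{m+1}(X)$. Let $\I g$ be its interpolant at $n$
uniform points of $X$, and let $\hat w_\mu=\int_Xk_X(x,\cdot)\,\I g(x)\,dx$. Apply
\eqref{eq:L2} with $N=d$, $s=m+1$ and Lebesgue measure. With probability at least
$1-\delta$,
\[
\|\hat w_\mu-w_\mu\|\le\|g-\I g\|_{L^1(X)}\le C\big(n^{-1}\log(n/\delta)\big)^{(m+1)/d}.
\]
In this scenario, integrals of products of kernels are available as queries. Solving
the interpolation system and forming the sums takes $O(n^3+n\ell)$ time and
$O(n^2+\ell)$ space.

\paragraph{Sample estimator.}
Let $\hat w_\mu=\frac1n\sum_ik_X(x_i,\cdot)$, with $x_i$ i.i.d.\ from $\mu$. Then
$\mathbb E\|\hat w_\mu-w_\mu\|^2\le1/n$, and changing one sample moves $\hat w_\mu$ by
at most $2/n$. By the bounded differences inequality, with probability at least
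$1-\delta$,
\[
\|\hat w_\mu-w_\mu\|\le n^{-1/2}\big(1+\sqrt{2\log(1/\delta)}\big).
\]
The sums take $O(n^2+n\ell)$ time and $O(\ell)$ space.

\begin{thebibliography}{99}\small

\bibitem[Adams and Fournier(2003)]{adams}
R.~Adams and J.~Fournier. \emph{Sobolev Spaces}. Academic Press, 2nd edition, 2003.

\bibitem[Aubin-Frankowski and Rudi(2023)]{aubin}
P.-C. Aubin-Frankowski and A.~Rudi. Approximation of optimization problems with
constraints through kernel sum-of-squares. arXiv:2301.06339, 2023.

\bibitem[Brenner and Scott(2008)]{brenner}
S.~Brenner and L.~R. Scott. \emph{The Mathematical Theory of Finite Element Methods}.
Springer, 3rd edition, 2008.

\bibitem[Chizat et~al.(2020)]{chizat}
L.~Chizat, P.~Roussillon, F.~L\'eger, F.-X. Vialard and G.~Peyr\'e. Faster Wasserstein
distance estimation with the Sinkhorn divergence. \emph{NeurIPS}, 2020.

\bibitem[Collins and Tong(2025)]{collins}
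T.~Collins and F.~Tong. Boundary regularity of optimal transport maps on convex
domains. arXiv:2507.05395, 2025.

\bibitem[De~Philippis and Figalli(2014)]{dpf}
G.~De~Philippis and A.~Figalli. The Monge--Amp\`ere equation and its link to optimal
transportation. \emph{Bull. Amer. Math. Soc.} 51, 2014.

\bibitem[Duchon(1978)]{duchon}
J.~Duchon. Sur l'erreur d'interpolation des fonctions de plusieurs variables par les
$D^m$-splines. \emph{RAIRO Anal. Num\'er.} 12, 1978.

\bibitem[Jacobs and Phillips(2026)]{jacobs}
P.~M. Jacobs and J.~M. Phillips. Optimizing computational-statistical runtime for
Wasserstein distance estimation. arXiv:2605.20122, 2026.

\bibitem[Jhaveri(2017)]{jhaveri}
Y.~Jhaveri. On the (in)stability of the identity map in optimal transportation.
arXiv:1710.03708, 2017.

\bibitem[Lin et~al.(2023)]{lin}
T.~Lin, M.~Cuturi and M.~I. Jordan. A specialized semismooth Newton method for
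kernel-based optimal transport. arXiv:2310.14087, 2023.

\bibitem[Marteau-Ferey et~al.(2020)]{marteau}
U.~Marteau-Ferey, F.~Bach and A.~Rudi. Non-parametric models for non-negative
functions. \emph{NeurIPS}, 2020.

\bibitem[Muzellec et~al.(2021)]{muzellec}
B.~Muzellec, A.~Vacher, F.~Bach, F.-X. Vialard and A.~Rudi. Near-optimal estimation of
smooth transport maps with kernel sums-of-squares. arXiv:2112.01907, 2021.

\bibitem[Nesterov and Nemirovskii(1994)]{nn}
Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex
Programming}. SIAM, 1994.

\bibitem[Narcowich et~al.(2005)]{nww}
F.~Narcowich, J.~Ward and H.~Wendland. Sobolev bounds on functions with scattered
zeros, with applications to radial basis function surface fitting.
\emph{Math. Comp.} 74, 2005.

\bibitem[Nirenberg(1959)]{nirenberg}
L.~Nirenberg. On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa} 13, 1959.

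\bibitem[Rudi et~al.(2020)]{rudi}
A.~Rudi, U.~Marteau-Ferey and F.~Bach. Finding global minima via kernel
approximations. arXiv:2012.11978, 2020.

\bibitem[Santambrogio(2015)]{santambrogio}
F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem[Vacher et~al.(2021)]{vacher}
A.~Vacher, B.~Muzellec, A.~Rudi, F.~Bach and F.-X. Vialard. A dimension-free
computational upper-bound for smooth optimal transport estimation. \emph{COLT}, 2021.
arXiv:2101.05380.

\bibitem[Vacher et~al.(2024)]{vacher24}
A.~Vacher, B.~Muzellec, F.~Bach, F.-X. Vialard and A.~Rudi. Optimal estimation of
smooth transport maps with kernel SoS. \emph{SIAM J. Math. Data Sci.} 6:311--342, 2024.

\bibitem[Wendland(2004)]{wendland}
H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2004.

\bibitem[Woodworth et~al.(2022)]{woodworth}
B.~Woodworth, F.~Bach and A.~Rudi. Non-convex optimization with certificates and fast
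rates through kernel sums of squares. arXiv:2204.04970, 2022.

\end{thebibliography}

\appendix

\section{Computational bounds and proof of Theorem~\ref{thm:main}}\label{app:algo}

\paragraph{Inexact solutions.}
If $\gamma\in\Gamma$ and $F(\gamma)\le F(\hat\gamma)+\la_2^3$, then \eqref{eq:expand} and
\eqref{eq:VI} give $\|p_\gamma-\hat p\|\le\la_2$. Hence, whichever solver produced
$\gamma$,
\begin{equation}\label{eq:inexact}
|\scal{p_\gamma}{\hat w}-\hOT|\le\la_2\|\hat w\|\le\la_2(2+\Delta).
\end{equation}

\paragraph{Number of operations.}
As in \citet{vacher}, we use the standard bound for path following
\citep[Section~3.2]{nn}. Let $G$ be a compact convex set with a
$\vartheta$-self-concordant barrier, and let $B(a,r)\subset G\subset B(a,r')$ with
$r\le1\le r'$. Started at $a$, the two-phase barrier method minimizes a coordinate over
$G$ to accuracy $\tau\le1/2$ in $O(\sqrt\vartheta\log\frac{\vartheta r'}{r\tau})$ Newton
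steps.

Suppose that $\la_1\le\la_2\le1/2$ and $\Delta\le1$. We minimize $s$ to accuracy
$\tau=\la_2^3$ over
\[
G=\{(\gamma,s):\ \gamma\in\Gamma,\ F(\gamma)-F(0)\le s\le2\},
\]
starting at $a=(0,1)$. With $\mathbf M=\la_1I+\sum_j\gamma_j\Phi_j\Phi_j^\top$, the
barrier is $-\log\det\mathbf M$ plus the logarithmic barriers of the two scalar
constraints, so $\vartheta=\ell+2$. The Hessian of $-\log\det\mathbf M$ has entries
$(\Phi_i^\top\mathbf M^{-1}\Phi_j)^2$, so a step takes $O(\ell^3)$ time and $O(\ell^2)$
space.

It remains to check that $1/r$ and $r'$ are polynomial in $\ell/(\la_1\delta)$. We have
$F(\gamma)-F(0)=\gamma^\top\mathbf Q\gamma/(4\la_2)+\gamma(c-\hat w/(2\la_2))$. The claim
for $1/r$ follows from $|\Phi_j|=1$ and $\|\mathbf Q\|\le2\ell$. For $r'$ it suffices to
bound $\mathbf Q$ from below. By a union bound over pairs, with probability at least
$1-\delta$ the $\tilde x_j$ are more than $\rho=\delta/(C\ell^2)$ apart. Let $\chi$ be
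smooth and supported in the unit ball, with $\chi(0)=1$, and let
$u=\sum_j\gamma_j\chi((\cdot-\tilde x_j)/\rho)$. Then
\[
|\gamma|^2=\gamma(u)\le\|u\|\,(\gamma^\top\mathbf Q\gamma)^{1/2}
\le C\sqrt\ell\,\rho^{-m-1}|\gamma|\,(\gamma^\top\mathbf Q\gamma)^{1/2},
\]
which is the required bound. The solver thus takes
$O(\ell^{3.5}\log\frac{\ell}{\la_1\delta})$ time and $O(\ell^2)$ space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps$ is small. Take $\ell=\lceil\eps^{-2d/b}\rceil$. Take
$n=\lceil\eps^{-d/(m+1)}\rceil$ for evaluation and $n=\lceil\eps^{-2}\rceil$ for sampling.
The events of Theorem~\ref{thm:rate}, of Section~\ref{sec:kme} (one for each measure) and
of the last paragraph hold together with probability at least $1-4\delta$. Then $\la_1$
and $\la_2$ are of order $\eps$ up to logarithms, and $\Delta=\tO(\eps)$. The choice
\eqref{eq:param} satisfies $\la_1\ge2\eta$ for large $\ell$, because $m-d<m-d/2$. By
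Theorem~\ref{thm:rate} and \eqref{eq:inexact}, both $\hOT$ and the computed value are
within $\tO(\eps)$ of $\OT$.

In the first two scenarios the time is $\tO(\ell^{3.5})$, since $n\le\ell$ for
evaluation. In the third it is $\tO(n^2+n\ell+\ell^{3.5})=\tO(n^2+\ell^{3.5})$. The space
is always $O(\ell^2)$. These are the stated costs. Running the method with
$\eps/\log^C(1/\eps)$ in place of $\eps$ brings the error below $\eps$ and changes the
costs only by logarithms.
\end{proof}

\section{Convex supports alone do not suffice}\label{app:counter}

Corners are known to limit the boundary regularity of optimal maps
\citep{jhaveri,collins}. We show that they also spoil the rate of the estimator. The
constants are not optimized.

\begin{proposition}\label{prop:counter}
Let $\mu$ be uniform on $X=(0,1)^2$ and $\nu$ uniform on the open unit disc $Y$. Fix
$m\ge600$, $C_1>0$ and $\delta\in(0,1)$. Let $\hat w=w$ and
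$\la_1=\la_2=\la\ge C_1\ell^{-(m-2)/4}$. If $\la$ is small enough, then
$|\hOT-\OT|>\la^{1/5}$ with probability at least $1-\delta$.
\end{proposition}

These measures satisfy Assumption~\ref{as:dens} for every $m$. Within the space bound of
Theorem~\ref{thm:main}, the choice \eqref{eq:param} makes $\la$ at least $\eps$ up to
logarithms. The error is then at least about $\eps^{1/5}$, rather than $\eps$.

\begin{proof}
We use two standard consequences of the Gagliardo--Nirenberg inequalities
\citep{nirenberg} on the Lipschitz domain $Z\subset\R^4$:
\begin{equation}\label{eq:GN}
\|f^2\|_{H^m}\le C\|f\|_\infty\|f\|_{H^m},\qquad
\|f\|_{C^3}\le C\|f\|_{H^{m+1}}^{7/(m+3)}\|f\|_{L^1}^{1-7/(m+3)}.
\end{equation}
Let $n=\lceil(C_1/\la)^{4/(m-2)}\rceil\le\ell$. We work on the event of
Lemma~\ref{lem:sampling} for the first $n$ nodes, with $s=m$ and $N=4$, and set
$\xi=t^{m-2}=\tO(\la)$. Put $\kappa=\la^{1/5}$, and suppose that $|\hOT-\OT|\le\kappa$.

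\paragraph{Step 1. A crude bound on $e=c-\hat p$.}
Since $c$ is a sum of squares of linear functions, $\hat\gamma(c)\ge-C\la$. By
\eqref{eq:VI} at $\gamma=0$,
\[
0\ge\hat\gamma(e)=\hat\gamma(c)-\hOT+2\la\|\hat p\|^2\ge-C+2\la\|\hat p\|^2.
\]
Thus $\hat\gamma(e)\ge-C$ and $\|e\|_{H^{m+1}}\le C\la^{-1/2}$.

\paragraph{Step 2. The function $e$ is almost nonnegative.}
Fix $z\in Z$, let $\theta=\la^{3/4}$, and define
$\gamma(f)=\I f(z)+\theta\sum_{j\le n}f(\zeta_j)$, with interpolation at the first $n$
nodes. By \eqref{eq:point}, $|\I f(z)-f(z)|\le C\xi\|f\|$ and
$\|f\|_\infty\le C(a+\xi\|f\|)$, where $a=\max_{j\le n}|f(\zeta_j)|$. With
\eqref{eq:GN}, this gives
\[
\gamma(f^2)\ge\theta a^2-C\xi\|f\|(a+\xi\|f\|)\ge-C\xi^2\theta^{-1}\|f\|^2.
\]
Since $\xi^2/\theta=\tO(\la^{5/4})$, we have $\la^{-2/9}\gamma\in\Gamma$ for small $\la$.
By \eqref{eq:VI} and Step~1,
\[
-C\la^{2/9}\le\gamma(e)\le e(z)+C(\xi+\theta n)\la^{-1/2}\le e(z)+C\la^{2/9}.
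\]
Hence $e\ge-\kappa$ on $Z$. As $(\mu\otimes\nu)(e)=(\mu\otimes\nu)(c)-\hOT\le C$, it
follows that $\|e\|_{L^1}\le C$. By \eqref{eq:GN} and $m\ge600$,
\[
K:=1+\|e\|_{C^3}\le C\la^{-1/150}=C\kappa^{-1/30}.
\]

\paragraph{Step 3. The gradient of $e$ is small along $\pi$.}
Let $z$ be farther than $\sqrt\kappa$ from $\partial Z$. Taylor's formula for a step of
length $\sqrt\kappa$ against the gradient gives
$|\nabla e(z)|\le(e(z)+\kappa)/\sqrt\kappa+CK\sqrt\kappa$. The remaining points have
$\pi$-measure $O(\sqrt\kappa)$, and $\pi(e)=\OT-\hOT\le\kappa$. Therefore
$\pi(|\nabla e|)\le CK\sqrt\kappa$.

Put $\beta=\kappa^{1/7}$, and call $z\in Z$ \emph{good} if $|\nabla e(z)|\le\beta$. By
Markov's inequality, the other points have $\pi$-measure $o(\beta^2)$. A ball of radius
$\beta$ centered in $\overline X$ has $\mu$-measure at least $\beta^2/C$, so it contains
the first component of a good point. The same holds for $\overline Y$ and second
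components. Let $T_1(x)=x-\nabla\hat u(x)$ and $T_2(y)=y-\nabla\hat v(y)$, where
$\hat p=(\hat u,\hat v)$. These maps have $C^2$ norm $O(K)$, and
\[
\nabla e(x,y)=\big(T_1(x)-y,\ T_2(y)-x\big).
\]

\paragraph{Step 4. The corner.}
Choose a good point $(x_0,y_0)$ with $|x_0|\le\beta$, and a unit vector $\tau$ orthogonal
to $y_0$. The points $y_\pm=(1-\beta)y_0\pm\sqrt\beta\,\tau$ lie in $Y$. Choose good
points $(x_\pm,y'_\pm)$ with $|y'_\pm-y_\pm|\le\beta$. Taylor's formula for $T_2$ at $y_0$
gives
\[
x_++x_-=T_2(y_+)+T_2(y_-)+O(K\beta)=2T_2(y_0)+O(K\beta)=O(K\beta).
\]
Both $x_+$ and $x_-$ have positive coordinates, so $|x_+|\le CK\beta$. Consequently
\[
\sqrt\beta\le|y_+-y_0|\le|T_1(x_+)-T_1(x_0)|+3\beta\le CK^2\beta.
\]
This is impossible for small $\la$, because $K^2\sqrt\beta\le C\kappa^{1/14-1/15}$.
\end{proof}

\end{document}
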